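\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Exact Price of Anarchy of Proportional Allocation\\ Beyond Subadditive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Christodoulou, Sgouritsa and Tang proved that the proportional allocation mechanism has Price of Anarchy (PoA) exactly $2$ when valuations are subadditive. We extend their theorem to complementary resources. A valuation is \emph{$d$-subadditive} if it is subadditive in the rates of routes that use at most $d$ resources each. The case $d=1$ is ordinary subadditivity, and every concave valuation on $m$ resources is $m$-subadditive. We prove that, for every $d$, the PoA is \emph{exactly} $d+1$ for mixed, correlated, coarse correlated and Bayesian equilibria, already with two agents, whereas it is $2$ for pure equilibria. For approximate coarse correlated equilibria, no scale-free mechanism has PoA below $d+1-1/d$. We then show that the Bayesian PoA remains $d-O(1)$ when the valuations are also concave, and that it is $\Theta(m)$ for concave valuations on $m$ resources. Finally, the coarse correlated PoA is exactly $d+1$ in polyhedral environments where every agent appears in at most $d$ constraints.
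\end{abstract}

\section{Introduction}

The proportional allocation mechanism of Kelly~\cite{Kel97} is a basic rule for sharing divisible resources, such as the links of a network. Every agent places a bid on every resource and pays her bids, and each resource is split in proportion to the bids that it receives. Strategic bidding causes a loss of social welfare, which is measured by the Price of Anarchy (PoA). For concave valuations and pure equilibria, Johari and Tsitsiklis~\cite{JT04} showed that the PoA is $4/3$.

When agents randomize, learn, or have private information, they face random prices, and the known guarantees for several resources require that there are no complementarities. Syrgkanis and Tardos~\cite{ST13} proved a bound of about $3.73$ for lattice submodular valuations. Christodoulou, Sgouritsa and Tang~\cite{CST16} obtained the tight bound of $2$ for all subadditive valuations, for both coarse correlated and Bayesian equilibria, and showed that scale-free mechanisms cannot do better.

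Subadditivity, however, fails as soon as a user sends traffic along a path with two links, since neither link is useful without the other. Two results of~\cite{CST16} address such complementarities. For concave valuations on $m$ resources the Bayesian PoA is at least $\sqrt m/2$, and in polyhedral environments the \emph{pure} PoA is $2$. That work gives no upper bound under random prices in either setting.

We determine the exact effect of complementarities of this kind. Suppose that an agent operates any number of routes, each consuming at most $d$ resources in fixed proportions, and that her value is an arbitrary subadditive function of the rates of these routes. This is the model for the class of \emph{$d$-subadditive} valuations (Definition~\ref{def:d}). The classes contain the three settings above: subadditive valuations ($d=1$), concave valuations ($d=m$), and polyhedral environments with at most $d$ constraints per agent. Our main result, Theorem~\ref{thm:main}, is that the PoA is exactly $d+1$ for mixed, correlated, coarse correlated and Bayesian equilibria. The bound does not depend on the number of agents, resources or routes, and for $d=1$ it is the theorem of~\cite{CST16}. It is tight for two agents who have complete information and randomize independently. In contrast, the pure PoA is $2$ for every $d$.

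Changing the mechanism within the scale-free class gains very little. Every such mechanism has PoA at least $d+1-1/d$ over approximate coarse correlated equilibria. We do not know whether the term $1/d$ can be removed.

Next, we consider concave valuations. We show that concavity lowers the Bayesian PoA of $d$-subadditive valuations by at most an additive constant. In terms of the number of resources, the Bayesian PoA of concave valuations lies between $m/18$ and $m+1$. This improves the lower bound of $\sqrt m/2$ to the correct order, although it leaves the constant open. Finally, we show that $d+1$ is also the exact coarse correlated PoA in the polyhedral environment.

{\bf Related Work.}
The closest work is~\cite{CST16}. Our upper bound builds on two earlier deviations. Feldman, Fu, Gravin and Lucier~\cite{FFGL13} let a subadditive agent bid a sample of the prices, and in~\cite{CST16} this idea is adapted to proportional allocation by exchanging the sample with the true prices. For a single resource and concave valuations, Caragiannis and Voudouris~\cite{CV16} let an agent bid her optimal share of the expected price. We multiply the latter bid, route by route, by a factor computed from the harmonic mean of $d$ samples, and we exchange $d+1$ price vectors. All our lower bounds use an idea from the examples of~\cite{CST16}, namely that a high bid on one random resource deters an agent who needs many resources at once. The difficulty is to make these high bids part of an equilibrium without creating welfare.

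Polyhedral environments with concave valuations were studied by Nguyen and Tardos~\cite{NT07}, and non-concave valuations by Correa, Schulz and Stier-Moses~\cite{CSS13}. Caragiannis, Fotakis and Skoulakis~\cite{CFS26} recently gave uniform-price mechanisms for a single resource whose pure PoA tends to $1$ for concave valuations. Their payments depend on the bids of the other agents, so they are not scale-free in the sense used here.

For indivisible items, Feige et al.~\cite{FFI15} introduced the hierarchy MPH-$k$ and bounded the PoA of simultaneous first price auctions by $2k$. They also describe a hierarchy XOS-$k$, suggested by Nisan, which is built from disjoint bundles of size at most $k$. Our classes are a divisible analogue of the latter, with subadditive functions in place of additive ones. Unlike the hyperedges of MPH-$k$, different routes cannot use the same unit of a resource. Chen, Teng and Zhang~\cite{CTZ19} defined another hierarchy above subadditive set functions, with a PoA of $O(d\log m)$ at level $d$.

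\section{Preliminaries}

A set $[n]$ of agents shares a set $[m]$ of divisible resources, each of supply $1$. The valuation $v_i:[0,1]^m\to\mathbb R_+$ of agent $i$ is non-decreasing and satisfies $v_i(\zero)=0$. Vectors are compared coordinatewise, and $\x\circ\y$ is their coordinatewise product. A non-negative function $f$ is \emph{subadditive} if $f(\x+\y)\le f(\x)+f(\y)$ whenever the three points are in its domain. All functions are assumed to be measurable.

\begin{definition}\label{def:d}
A valuation $v$ is \emph{$d$-subadditive} if, for every $\x\in[0,1]^m$ and $\varepsilon>0$, there are finitely many vectors $\z^e\ge\zero$, $e\in E$, called \emph{routes}, and a subadditive function $f:[0,1]^E\to\mathbb R_+$, such that every route has at most $d$ positive coordinates and
\[
\sum_e\z^e\le\x,\qquad f(\one)\ge v(\x)-\varepsilon,\qquad
v\Big(\sum_e t_e\z^e\Big)\ge f(\bt)\quad\text{for all }\bt\in[0,1]^E.
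\]
\end{definition}

In the proportional allocation mechanism, agent $i$ bids $b_{ij}\ge0$ on resource $j$ and receives the share $x_{ij}=b_{ij}/\sum_kb_{kj}$. Her utility is $u_i(\bb)=v_i(x_i(\bb))-\sum_jb_{ij}$. A resource with no positive bid is divided by some fixed rule. All our results hold for every such rule.

{\bf Equilibria.}
A random bid profile $\bb$ is a \emph{coarse correlated equilibrium} if $\E[u_i(\bb)]\ge\E[u_i(b_i',\bb_{-i})]$ for every agent $i$ and every fixed bid vector $b_i'$. It is a \emph{correlated equilibrium} if this holds conditionally on $b_i$. A coarse correlated equilibrium is a \emph{mixed} Nash equilibrium if the agents bid independently, and a \emph{pure} one if $\bb$ is deterministic. In the \emph{Bayesian} setting, the valuations are drawn independently from known distributions, and each agent bids according to her own valuation and her private randomness. In a Bayesian Nash equilibrium, the inequality holds conditionally on $v_i$. Every mixed equilibrium is also a correlated, a coarse correlated and a Bayesian equilibrium.

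{\bf Price of Anarchy (PoA).}
The social welfare is $\SW=\sum_iv_i(x_i)$, which is the sum of all utilities and payments. We write $\OPT$ for its optimal value, assume that $\E[\OPT]<\infty$, and let $(o_1,\dots,o_n)$ be an optimal allocation. (If the optimum is not attained, a nearly optimal allocation serves in all proofs.) The PoA of a class of equilibria is the supremum of $\E[\OPT]/\E[\SW]$ over all instances and all their equilibria in that class.

\section{$d$-Subadditive Valuations}

In this section we prove our main theorem, and then a nearly matching lower bound for all scale-free mechanisms.

\begin{theorem}\label{thm:main}
For every $d\ge1$, the mixed, correlated, coarse correlated and Bayesian PoA of the proportional allocation mechanism with $d$-subadditive valuations are all equal to $d+1$. The pure PoA is equal to $2$. The lower bounds hold with two agents.
\end{theorem}

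We first record which valuations belong to the class.

\begin{proposition}\label{prop:class}
\begin{enumerate}
\item[(a)] A valuation is $1$-subadditive if and only if it is subadditive.
\item[(b)] Let $\mathbf a^1,\dots,\mathbf a^K\ge\zero$ have at most $d$ positive coordinates each, and let $g$ be subadditive on $[0,1]^K$ or on $\mathbb R_+^K$. A valuation of the form $v(\x)=\sup\{g(\bt):\sum_et_e\mathbf a^e\le\x\}$ is $d$-subadditive.
\item[(c)] If $v$ depends on at most $d$ resources, and $t\mapsto v(t\x)$ is subadditive on $[0,1]$ for every $\x$, then $v$ is $d$-subadditive. In particular, every concave valuation is $m$-subadditive.
\item[(d)] The class is closed under maxima, and under sums of valuations that depend on disjoint sets of resources.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $v$ is subadditive, take one route for each coordinate of $\x$, and $f(\bt)=v(\bt\circ\x)$. Conversely, apply Definition~\ref{def:d} with $d=1$ to $\x+\y$. Set $t_e=x_j/(x_j+y_j)$ if route $e$ uses resource $j$, and $t_e=0$ if $\z^e=\zero$. Then $v(\x)+v(\y)\ge f(\bt)+f(\one-\bt)\ge v(\x+\y)-\varepsilon$.

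(b) Choose a feasible $\bt^*$ with $g(\bt^*)\ge v(\x)-\varepsilon$, and take $\z^e=t_e^*\mathbf a^e$ and $f(\bt)=g(\bt\circ\bt^*)$.

(c) Take the restriction $\z$ of $\x$ to the relevant resources as the only route, and $f(t)=v(t\z)$. A concave function of one variable that vanishes at $0$ is subadditive.

(d) For a maximum, use the routes of the valuation that is largest at $\x$. For a sum, apply the definition to the restriction of $\x$ to each set, take all the resulting routes, and add the functions $f$.
\end{proof}

\subsection{Upper bound}

The following lemma bounds the best-response utility of an agent who faces an arbitrary distribution of bids. The deviation is chosen so that $d+1$ identically distributed copies of her rate vector add up to exactly $\one$.

\begin{lemma}\label{lem:dev}
Consider an agent with a $d$-subadditive valuation $v$. Let $p_j$ be the random total bid of the other agents on resource $j$, with $\E[p_j]<\infty$. Let $u^*$ be the supremum of her expected utility over all fixed bid vectors. Then, for every $\x\in[0,1]^m$,
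\[
u^*\ge\frac{v(\x)}{d+1}-\sum_jx_j\E[p_j].
\]
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$, and let $(\z^e)_e$ and $f$ be given by Definition~\ref{def:d}. Let $J_e$ be a non-empty set of at most $d$ resources that contains the support of $\z^e$, and put $y_j=\E[p_j]+\varepsilon$. Let $\p^0$ be the actual vector $(p_j)_j$, and let $\p^1,\dots,\p^d$ be independent copies of it, sampled by the agent. Define
\[
S_e^r=\max_{j\in J_e}\frac{p_j^r+\varepsilon}{y_j},\qquad
t_e^r=\frac{1/S_e^r}{\sum_{s=0}^d1/S_e^s},\qquad
\lambda_e=\Big(\sum_{s=1}^d\frac1{S_e^s}\Big)^{-1}.
\]
The agent bids $b_j=y_j\sum_ez_j^e\lambda_e$ on each resource $j$. These bids are independent of $\p^0$, so her expected utility is at most $u^*$.

We first bound her payment. Replacing the maximum by a sum gives $\E[S_e^r]\le d$. By the inequality between the harmonic and the arithmetic mean, $\lambda_e\le d^{-2}\sum_{s=1}^dS_e^s$, and so $\E[\lambda_e]\le1$. Her expected payment is therefore at most $\sum_jx_jy_j$.

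We next bound her shares. The function $h_j(b)=b/(b+p_j^0+\varepsilon)$ is concave, $h_j(0)=0$, and $\sum_ez_j^e\le1$. Hence her share of resource $j$ is at least
\[
h_j(b_j)\ \ge\ \sum_ez_j^e\,h_j(y_j\lambda_e)\ \ge\ \sum_ez_j^e\,\frac{\lambda_e}{\lambda_e+S_e^0}\ =\ \sum_ez_j^e\,t_e^0 .
\]
It follows that her value is at least $f(\bt^0)$. The vectors $\bt^0,\dots,\bt^d$ have the same distribution, and their sum is $\one$. By subadditivity,
\[
(d+1)\E[f(\bt^0)]=\E\Big[\sum_{r=0}^df(\bt^r)\Big]\ge f(\one)\ge v(\x)-\varepsilon .
\]
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
With $d$-subadditive valuations, the coarse correlated and the Bayesian PoA are at most $d+1$, and the pure PoA is at most $2$.
\end{theorem}

\begin{proof}
Consider a coarse correlated or a Bayesian equilibrium, and let $P_j=\sum_k\E[b_{kj}]$. These numbers are finite, since expected utilities at equilibrium are non-negative. In both cases, the distribution of $\bb_{-i}$ does not depend on $v_i$. By Lemma~\ref{lem:dev} and the equilibrium condition,
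\[
\E[u_i(\bb)\mid v_i]\ge\frac{v_i(\x)}{d+1}-\sum_jx_jP_j\qquad\text{for every }\x\in[0,1]^m .
\]
For each valuation profile, substitute $\x=o_i$ and sum over the agents. Taking expectations and using $\sum_io_{ij}\le1$, we get
\[
\E[\SW]=\sum_i\E[u_i(\bb)]+\sum_jP_j\ge\frac{\E[\OPT]}{d+1}.
\]

In a pure equilibrium, agent $i$ can bid $o_{ij}(P_j+\varepsilon)$ on each resource $j$ and receive at least $o_i/2$. Definition~\ref{def:d}, with $\bt=\one/2$, implies that $v_i(o_i/2)\ge v_i(o_i)/2$. Thus $u_i(\bb)\ge v_i(o_i)/2-\sum_jo_{ij}P_j$, and we sum as before.
\end{proof}

\subsection{Mixed equilibria lower bound}

Christodoulou, Sgouritsa and Tang~\cite{CST16} give, in their treatment of polyhedral environments, instances with one resource and two subadditive agents whose pure PoA tends to $2$. This settles the pure case and the case $d=1$ of Theorem~\ref{thm:main}. The next theorem settles the remaining cases.

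In its proof, each agent keeps her opponent away from many groups of $d$ resources, by bidding $1$ on one random resource in each group. She would prefer to lower these bids, because they are rarely contested. We prevent this by making her value come precisely from the few that are contested. Lowering the bids then leaves her about a $1/d$ fraction of her value, which is about what she keeps after paying for them.

\begin{theorem}\label{thm:lower}
For every $d\ge2$, the mixed PoA with two $d$-subadditive agents is at least $d+1$.
\end{theorem}

\begin{proof}
Fix $\varepsilon\in(0,1]$ and a multiple $L$ of $d$ with $L\ge4d^2/\varepsilon$. Let $H$ be the set of maps $h:[L]\to[d]$ that take each value exactly $L/d$ times, and let $N=L|H|$. For $\tau\ne\tau'$, the fraction of maps with $h(\tau)=h(\tau')$ is $(L/d-1)/(L-1)\le1/d$.

Each agent has $N$ \emph{home} groups, indexed by the pairs $g=(h,s)\in H\times[L]$. Each group consists of $d$ resources, in positions $1,\dots,d$, and all $2N$ groups are disjoint. The home groups of one agent are the \emph{away} groups of the other. The instance is symmetric, so we describe one agent.

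\emph{Bids.} The agent picks $\sigma\in[L]$ uniformly at random and submits the following vector $b^\sigma$. In home group $(h,s)$, she bids $1$ on position $h(\sigma)$ and $0$ elsewhere. In away group $(h,s)$, she bids $a_{\sigma s}$ on every position, where $a_{\sigma s}=d-1$ if $s=\sigma$, and $a_{\sigma s}=1/L$ otherwise. She pays $N$ in the home groups, and in the away groups she pays
\[
c=d|H|\Big(d-1+\frac{L-1}L\Big)\le\frac{d^2N}L\le\frac{\varepsilon N}4 .
\]

\emph{Valuation.} Let $w=\frac d{d-1}+\varepsilon$. For each pair $\sigma,\tau\in[L]$, we define a valuation $v_{\sigma\tau}$ that has two routes for each index $g=(h,s)$.
\begin{itemize}
\item The \emph{long} route uses the whole of the $d-1$ positions other than $h(\tau)$ in away group $g$, and an amount $1/(dL)$ of position $h(\sigma)$ in home group $(h,\tau)$.
\item The \emph{short} route uses an amount $a_{\sigma s}/(1+a_{\sigma s})$ of position $h(\tau)$ in away group $g$.
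\end{itemize}
The rates of these $2N$ routes lie in $[0,1]$, and $t_g$ denotes the rate of the long route of $g$. A rate vector is worth $w\sum_gt_g$ plus a bonus. The bonus is $0$ if all $2N$ rates are $0$, it is $2c$ if they are all $1$, and it is $c$ otherwise. This is a subadditive function of the rates. We let $v_{\sigma\tau}(\x)$ be its supremum over the rates that are feasible with the shares $\x$.

Next, let $\psi(t)=\frac1{d-1}+\frac{dt}{1-t}$, with $\psi(1)=\infty$. Put $\varphi(0)=0$ and, for $t\in(0,1]$, let $\varphi(t)=\min_KK\psi(t/K)$, where $K$ ranges over the positive integers. The function $\varphi$ is non-decreasing and at most $\psi$. It is subadditive, because the convexity of $\psi$ gives
\[
K\psi(s/K)+K'\psi(t/K')\ge(K+K')\,\psi\Big(\frac{s+t}{K+K'}\Big).
\]
For $K\ge2$ we have
\[
K\psi(1/K)=\frac{d(d+1)}{d-1}+\frac{(K-d)(K-d-1)}{(d-1)(K-1)},
\]
so $\varphi(1)=\frac{d(d+1)}{d-1}$. Let $v_*(\x)=\sum_g\varphi(\min_{j\in g}x_j)$, where the sum is over the away groups. The valuation of the agent is
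\[
v=\max\Big\{v_*,\ \max_{\sigma,\tau}v_{\sigma\tau}\Big\},
\]
which is $d$-subadditive by Proposition~\ref{prop:class}.

\emph{Equilibrium.} Suppose that the opponent bids $b^\tau$. Call position $h(\tau)$ of each away group $(h,s)$ \emph{guarded}. The opponent bids $1$ on it, and $0$ on the rest of that group. Call the resources in the home groups $(h,\tau)$, $h\in H$, \emph{contested}. The opponent bids $d-1$ on each of them.

By bidding $b^\sigma$, the agent receives all the unguarded away resources, a share $a_{\sigma s}/(1+a_{\sigma s})$ of each guarded one, and a share $1/d$ of position $h(\sigma)$ in each home group $(h,\tau)$. She can thus run all routes of $v_{\sigma\tau}$ at rate $1$. Her value is at least $wN+2c$, and her utility is at least
\[
U=(w-1)N+c .
\]

Now let $b$ be any bid vector, and let $\x$ be her shares against $b^\tau$. Let $G_\tau$ and $C_\tau$ be her total bids on the guarded and on the contested resources. We claim that
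\begin{equation}\label{eq:state}
v(\x)\le U+dG_\tau+LC_\tau .
\end{equation}
An away resource is guarded with probability $1/d$, and a home resource is contested with probability $1/L$. Hence $\E_\tau[dG_\tau+LC_\tau]$ is exactly her payment, and \eqref{eq:state} implies that no bid vector has expected utility above $U$. We prove \eqref{eq:state} for each function in the maximum. Let $\beta_g$ be her bid on the guarded resource of away group $g$.

First, $v_*(\x)\le\sum_g\psi\big(\frac{\beta_g}{1+\beta_g}\big)=\frac N{d-1}+dG_\tau\le U+dG_\tau$.

Second, consider $v_{\sigma\tau'}$ with $\tau'\ne\tau$. At most $N/d$ indices $g=(h,s)$ have $h(\tau)=h(\tau')$. For every other index, the long route uses the whole of the guarded resource, so $t_g\le t:=\beta_g/(1+\beta_g)$. Since $w\le d+\varepsilon$ and $\beta_g=t/(1-t)\ge t+t^2$, we get
\[
wt_g-d\beta_g\le\varepsilon t-t^2\le\varepsilon/4 .
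\]
Therefore $v_{\sigma\tau'}(\x)\le wN/d+\varepsilon N/4+2c+dG_\tau$. This is at most $U+dG_\tau$, because
\[
(w-1)N-\frac{wN}d=\frac{d-1}d\,\varepsilon N\ge\frac{\varepsilon N}4+c .
\]

Third, consider $v_{\sigma\tau}$. If she can run all routes at rate $1$, then $\beta_{(h,s)}\ge a_{\sigma s}$ for all $(h,s)$, and she bids at least $1$ on position $h(\sigma)$ of each home group $(h,\tau)$. In this case $dG_\tau\ge c$ and $LC_\tau\ge N$, so $v_{\sigma\tau}(\x)=wN+2c\le U+dG_\tau+LC_\tau$.

Otherwise the bonus is at most $c$. Fix $h$, and let $\beta$ be her bid on position $h(\sigma)$ of home group $(h,\tau)$. The long routes of the $L$ indices $(h,s)$ all use this resource, so
\[
w\sum_st_{(h,s)}\le Lw\min\Big\{1,\frac{d\beta}{\beta+d-1}\Big\}\le L(w-1+\beta).
\]
The last inequality is clear for $\beta\ge1$. For $\beta<1$, it follows from
\[
1-\frac{d\beta}{\beta+d-1}=\frac{(d-1)(1-\beta)}{\beta+d-1}\ge\frac{(d-1)(1-\beta)}d\ge\frac{1-\beta}w .
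\]
Summing over $h$ gives $v_{\sigma\tau}(\x)\le c+(w-1)N+LC_\tau=U+LC_\tau$. This proves \eqref{eq:state}, and so the bids form a mixed Nash equilibrium.

\emph{Welfare.} Each agent has expected utility $U$ and pays $N+c$. Giving each agent all her away groups yields welfare at least $2N\varphi(1)$. Hence
\[
\frac{\OPT}{\E[\SW]}\ge\frac{N\varphi(1)}{wN+2c}\ge\frac{d(d+1)/(d-1)}{d/(d-1)+3\varepsilon/2},
\]
which tends to $d+1$ as $\varepsilon\to0$.
\end{proof}

\subsection{Scale-free mechanisms lower bound}

We use the following properties of the \emph{scale-free} mechanisms of~\cite{CST16}. Every resource is divided according to the same rule $(x_i(\cdot))_i$, applied to the bids on that resource. The share $x_i$ is non-decreasing in the bid of agent $i$, and it does not change when all bids are multiplied by a positive constant. Agent $i$ pays $\sum_jq_i(b_{ij})$, where $q_i$ is continuous, non-decreasing and not identically zero, and $q_i(0)=0$. The mechanism need not treat the agents symmetrically.

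Since the allocation rule may be discontinuous, exact equilibria need not exist. We call a random bid profile an \emph{$\varepsilon$-coarse correlated equilibrium} if no agent gains more than $\varepsilon\cdot\OPT$ by switching to a fixed bid vector. For proportional allocation, the proof of Theorem~\ref{thm:upper} shows that such a profile has expected welfare at least $(\frac1{d+1}-n\varepsilon)\OPT$.

\begin{theorem}\label{thm:scalefree}
Let $d\ge2$, and consider any scale-free mechanism for $d+1$ agents. For every $\varepsilon>0$, there are $d$-subadditive valuations and an $\varepsilon$-coarse correlated equilibrium with
\[
\OPT\ge\Big(d+1-\frac1d-\varepsilon\Big)\E[\SW].
\]
\end{theorem}

\begin{proof}
Choose $V,T>0$ such that $q_i(T)\ge V$ for all $i$, and let $\delta>0$. Take a finite grid in $[0,T]$ that contains $0$ and $T$, such that rounding a bid up to the grid raises each $q_i$ by at most $\delta$. Consider the finite game with one resource in which the agents bid on the grid and value a share $x$ at $Vx$. Let $\beta$ be the random bid profile of a mixed Nash equilibrium of this game, and put
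\[
s_i=V\E[x_i(\beta)],\qquad r_i=\E[q_i(\beta_i)],\qquad U_i=s_i-r_i .
\]
Then $\sum_is_i\le V$, and $U_i\ge V\E[x_i(0,\beta_{-i})]\ge0$. For every bid $b\ge0$,
\begin{equation}\label{eq:aux}
V\E[x_i(b,\beta_{-i})]\le U_i+q_i(b)+\delta .
\end{equation}
This follows by rounding up if $b\le T$, and from $q_i(b)\ge V$ otherwise.

\emph{Instance.} Let $\rho=d/(d^2+d-1)$ and $\theta=(d+1)\rho$. Note that $1\le\theta\le2$ and $d+\rho=\theta d$. Let $M$ be a large multiple of $d^2+d-1$. For each agent $i$, there is a set $A_i$ of $M$ groups of $d$ resources, and all groups are disjoint. We mark $\rho M$ groups in each $A_i$, and let $F$ be the set of all $\theta M$ marked groups. With $\mu_g(\x)=\min_{j\in g}x_j$, the valuations are
\[
v_i(\x)=\max\Big\{dV\sum_{g\in A_i}\mu_g(\x),\ \ dV\sum_{g\in F}\mu_g(\x)\Big\}.
\]
They are $d$-subadditive by Proposition~\ref{prop:class}, and $\OPT\ge(d+1)dVM$.

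\emph{Bids.} Choose $\gamma>0$ such that $(d-1)q_i(\gamma T)\le\delta$ for all $i$. Independently for each group, draw a copy of $\beta$ and select one of the $d$ resources uniformly at random. If the group is unmarked and belongs to $A_i$, replace $\beta_i$ by $0$. The agents bid this profile on the selected resource, and $\gamma$ times this profile on the other $d-1$ resources. Since the mechanism is scale-free, each agent gets the same share of all resources in the group.

Whether agent $i$ follows these bids or switches to a fixed bid vector, her values $\mu_g\in[0,1]$ are independent across groups. The standard deviations of the two terms in $v_i$ therefore add up to at most $\Delta=2dV\sqrt M$. Consequently, her expected value exceeds the larger of the expectations of the two terms by at most $\Delta$.

\emph{Equilibrium.} If agent $i$ follows the bids, the second term of $v_i$ has expectation $\theta dMs_i$. She bids $\beta_i$ on the selected resource of $(d+\rho)M=\theta dM$ groups, and her scaled bids cost at most $\delta$ per group. Her expected utility is thus at least $\theta dMU_i-(d+1)M\delta$.

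Suppose that she bids a fixed vector $b$ instead. In each group $g\in A_i\cup F$, the other agents bid $\beta_{-i}$ on the selected resource. By \eqref{eq:aux},
\[
dV\E[\mu_g]\le\sum_{j\in g}V\E[x_i(b_j,\beta_{-i})]\le d(U_i+\delta)+\sum_{j\in g}q_i(b_j).
\]
Each term of $v_i$ involves at most $\theta M$ groups, so her expected utility is at most $\theta dM(U_i+\delta)+\Delta$. Her gain is at most $(3d+1)M\delta+\Delta$, which is below $\varepsilon\cdot\OPT$ for small $\delta$ and large $M$.

\emph{Welfare.} When all agents follow the bids, agent $i$ has $V\E[\mu_g]=s_i$ in every marked group, and $V\E[\mu_g]\le U_i\le s_i$ in every unmarked group of $A_i$. Hence $\E[\SW]\le\theta dVM+(d+1)\Delta$. As $M$ grows, the ratio of $(d+1)dVM$ to this bound tends to $1/\rho=d+1-1/d$.
\end{proof}

\section{Concave Valuations}

The valuations in Theorem~\ref{thm:lower} are not concave. In this section we show that, in the Bayesian setting, concave valuations are almost as inefficient. We will repeatedly use the following fact. For $a\ge0$ and $p>0$,
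\begin{equation}\label{eq:foc}
b\ \mapsto\ \frac{(a+p)^2}p\cdot\frac b{b+p}-b\qquad\text{is maximized over $b\ge0$ at }b=a .
\end{equation}
Indeed, this function is concave and its derivative vanishes at $a$.

\begin{theorem}\label{thm:concave}
For valuations that are both concave and $d$-subadditive, the Bayesian PoA is at least $d-58$ and at most $d+1$. The lower bound holds with two agents.
\end{theorem}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For the lower bound we may assume that $d\ge60$. Let $D=d-1$, let $\mathcal E$ be the family of $4$-element subsets of $[D]$, and let $L=\binom D4$. A group now consists of $D$ resources, in positions $1,\dots,D$. The home groups of an agent, which are the away groups of her opponent, form $L$ classes indexed by $\mathcal E$. Each class has $D-32$ \emph{light} groups and $8$ \emph{heavy} groups. Let $\gamma>0$ be small, and put $\eta=\gamma/(1+\gamma)$.

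\emph{Types and bids.} The type of an agent is a uniformly random pair $(e,k)\in\mathcal E\times[D]$. She bids $1$ on position $k$ of every light home group, and on the four positions in $e$ of every heavy home group. Let $J_{e'}$ be the set of the $D$ home resources of class $e'$ on which she bids. She bids $D$ on every away resource of class $e$. She bids $\gamma$ on every resource in the set $\mathcal G$ of the $K=8(L-1)$ heavy away groups outside class $e$. All her other bids are $0$.

\emph{Valuation.} The valuation of type $(e,k)$ is a sum of terms that depend on disjoint sets of resources. Each away group $g\notin\mathcal G$ contributes $D(a_g+1)^2\min_{j\in g}x_j$, where $a_g\in\{0,D\}$ is her prescribed bid on the resources of $g$.

There is one more term, $\Phi$, which is defined by routes. For every $e'\in\mathcal E$, $j\in J_{e'}$ and $g\in\mathcal G$, there is a route of index $e'$. It uses an amount $1/(K(D+1))$ of resource $j$, an amount $\eta/D$ of each position of $g$ that belongs to $e'$, and an amount $1/D$ of each other position of $g$. Thus it uses $d$ resources. Put
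\[
\alpha=\frac{L(D+1)^2}D,\qquad\beta=\frac{D(1+\gamma)^2}4,\qquad\omega=\frac\alpha{K(D+1)}+\frac{4\beta\eta}D .
\]
Let $\Phi(\x)$ be $\omega$ times the largest total rate, over non-negative rates, that is feasible with the shares $\x$. As the value of a linear program, $\Phi$ is concave in $\x$. The whole valuation is therefore concave, and it is $d$-subadditive by Proposition~\ref{prop:class}.

\emph{Equilibrium.} We can treat the terms separately. In an away group $g\notin\mathcal G$, the opponent bids $1$ on a uniformly random set of one or four positions. The minimum share is at most the average share over this set. So the expected utility from $g$ is at most
\[
\sum_{j\in g}\Big((a_g+1)^2\frac{b_j}{b_j+1}-b_j\Big),
\]
with equality when all $b_j$ are equal. By \eqref{eq:foc}, the bids $b_j=a_g$ are optimal.

For the term $\Phi$, suppose that the opponent has type $(e',k')$, and define
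\[
\ell_{e'}(\x)=\alpha\sum_{j\in J_{e'}}x_j+\beta\sum_{g\in\mathcal G}\sum_{l\in e'}x_{gl},
\]
where $x_{gl}$ is the share of position $l$ in group $g$. This linear function equals $\omega$ on the routes of index $e'$. On every other route it is at least $\beta(1+3\eta)/D$, and
\[
\frac{\beta(1+3\eta)}D-\omega=\frac{1+\gamma}4-\frac{L(D+1)}{8(L-1)D}\ge0 .
\]
Hence $\Phi(\x)\le\ell_{e'}(\x)$ for all $\x$. Under the prescribed bids, her shares are $1/(D+1)$ on $J_{e'}$, $\eta$ on the positions in $e'$ of each $g\in\mathcal G$, and $1$ on the other positions of these groups. She can then run all $KD$ routes of index $e'$ at rate $1$, and so $\Phi(\x)=\ell_{e'}(\x)=\omega KD$. Averaging over $e'$, her expected utility from $\Phi$ under arbitrary bids is at most
\[
\sum_{e'}\sum_{j\in J_{e'}}\Big(\frac\alpha L\cdot\frac{b_j}{b_j+D}-b_j\Big)
+\sum_{g\in\mathcal G}\sum_{l\in[D]}\Big(\frac{4\beta}D\cdot\frac{b_{gl}}{b_{gl}+1}-b_{gl}\Big),
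\]
with equality for the prescribed bids $b_j=1$ and $b_{gl}=\gamma$. By \eqref{eq:foc}, these bids maximize the expression. We have therefore a Bayesian Nash equilibrium.

\emph{Welfare.} As $\gamma\to0$, the value $\omega KD$ tends to $L(D+1)$. The away groups of class $e$ contribute $(D-24)D^2(D+1)\le D(D-1)(D-2)(D-3)=24L$, and the remaining light groups contribute nothing. On the other hand, an agent who receives all her away groups has value at least $L(D-32)D$. The PoA is thus at least $D(D-32)/(D+25)\ge D-57=d-58$.
\end{proof}

This instance has many more than $d$ resources. A simpler version of it gives the order of the PoA as a function of the number of resources.

\begin{theorem}
For concave valuations on $m\ge2$ resources, the Bayesian PoA is at least $m/18$ and at most $m+1$. The lower bound holds with two agents.
\end{theorem}

\begin{proof}
The upper bound follows from Proposition~\ref{prop:class}(c) and Theorem~\ref{thm:upper}. For the lower bound, give each agent $h=\lfloor m/2\rfloor$ home resources, and let $\mu(\x)$ be her minimum share of the away resources. She has a type $k$ for each home resource $k$, of probability $1/(h+2)$, and a type $*$ of probability $2/(h+2)$. For a small $\gamma>0$, the valuations are
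\[
v_k(\x)=(h+2)\min\{2x_k,\ (1+\gamma)^2\mu(\x)\},\qquad v_*(\x)=(h+2)\min\{2,\ 4\mu(\x)\}.
\]
Type $k$ bids $1$ on resource $k$ and $\gamma$ on every away resource. Type $*$ bids $1$ on every away resource. All other bids are $0$.

When the opponent has type $*$, bound each minimum by its first argument. When the opponent has type $l$, bound it by its second argument and use $\mu(\x)\le x_l$. For small $\gamma$, these bounds are equalities under the prescribed bids. The expected utilities of types $k$ and $*$ are thus at most
\[
\frac{4b_k}{b_k+1}-b_k+\sum_l\Big(\frac{(1+\gamma)^2b_l}{b_l+1}-b_l\Big)
\qquad\text{and}\qquad
4+\sum_l\Big(\frac{4b_l}{b_l+1}-b_l\Big),
\]
where $l$ ranges over the away resources. By \eqref{eq:foc}, the prescribed bids maximize both expressions, so they form a Bayesian Nash equilibrium.

Type $k$ has expected value $2+h\gamma(1+\gamma)$, and type $*$ has value $2(h+2)$. Hence $\E[\SW]<12$ for small $\gamma$. Giving each agent $1/3$ of every home resource and $2/3$ of every away resource shows that $\OPT\ge4(h+2)/3$ for all types. The ratio is at least $(h+2)/9\ge m/18$.
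\end{proof}

\section{Polyhedral Environment}

In the polyhedral environment~\cite{NT07,CST16}, agent $i$ receives a single rate $y_i$, which she values by a non-decreasing subadditive function $v_i$ with $v_i(0)=0$. The rates must satisfy $\sum_ia_{ij}y_i\le1$ for every $j\in[m]$, where $a_{ij}\ge0$. The mechanism treats each constraint as a resource, divides it into proportional shares $x_{ij}$, and sets $y_i=\min_{j:a_{ij}>0}x_{ij}/a_{ij}$. The pure PoA is $2$~\cite{CST16}. We now extend the analysis to random bids.

\begin{theorem}
In polyhedral environments with subadditive valuations in which every agent appears in at most $d$ constraints, the coarse correlated PoA is exactly $d+1$, and the Bayesian PoA is at most $d+1$.
\end{theorem}

\begin{proof}
The game and its optimal welfare coincide with those of proportional allocation under the valuations $\x\mapsto v_i(\min_{j:a_{ij}>0}x_j/a_{ij})$. These are $d$-subadditive by Proposition~\ref{prop:class}(c), so Theorem~\ref{thm:upper} gives the upper bounds.

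For $d=1$, the lower bound follows from the single-resource example of~\cite{CST16}. For $d\ge2$, take agents $0,1,2,3$ and $d$ constraints, with all $a_{ij}=1$. Let $\gamma>0$ be small. Agent $0$ bids $\gamma$ on every resource. A resource $k$ is selected uniformly at random, and each of the other three agents bids $1/3$ on $k$ and $\sqrt\gamma$ on every other resource. Agent $0$ gets the rate $\eta=\gamma/(1+\gamma)$. The others get the rate $\lambda=\min\{1/(3+3\gamma),\,1/(3+\sqrt\gamma)\}$.

Agents $1,2,3$ have the valuation $\kappa y$, where $\kappa=(1/3+(d-1)\sqrt\gamma)/\lambda$. Their utility is $0$, and $\kappa\to1$ as $\gamma\to0$. A fixed bid vector $b$ gives such an agent a rate of at most $3b_k/2$. Its expected utility is at most $(\frac{3\kappa}{2d}-1)\sum_jb_j$, which is not positive for small $\gamma$.

Agent $0$ has the valuation $v_0(y)=\max\{(d+1)^2y/d,\ s(y)\}$. Here $s(0)=0$, $s(y)=1/d$ for $0<y<\eta$, and $s(y)=1/d+d\gamma$ for $y\ge\eta$. This valuation is subadditive when $\gamma\le1/d^2$. For every $\beta\ge0$,
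\[
v_0\Big(\frac\beta{1+\beta}\Big)\le\frac1d+d\beta,
\]
with equality at $\beta=\gamma$. For $s$ the inequality is immediate, and for the linear term it is equivalent to $(1-d\beta)^2\ge0$. Taking $\beta=b_k$ and averaging over $k$ shows that no fixed bid vector gives her expected utility above $1/d$, which is her utility under the prescribed bids.

The profile is therefore a coarse correlated equilibrium. Its welfare tends to $1+1/d$ as $\gamma\to0$, while $\OPT\ge v_0(1)\ge(d+1)^2/d$. Hence the PoA is at least $d+1$.
\end{proof}

\end{document}
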